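\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}
\title[Hecke algebra characters by coefficient extraction]
{Irreducible characters of the Iwahori-Hecke algebra in type $A$ by coefficient extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the iterative formulas of Jing and Liu, and of their two general formulas for the irreducible characters of the Iwahori-Hecke algebra of type $A$. The formulas are read off from the monomials of the one-row Hall-Littlewood function, and no commutation relation is used. As applications, we recover the hook and two-row formulas, as well as the determinant and combinatorial forms of the Murnaghan-Nakayama rule.
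\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an indeterminate. The Iwahori-Hecke algebra $H_n(q)$ of the symmetric group $\mathfrak S_n$ is the $\mathbb C(q)$-algebra with generators $T_1,\ldots,T_{n-1}$ and relations
\begin{align*}
(T_i-q)(T_i+1)&=0,\\
T_iT_{i+1}T_i&=T_{i+1}T_iT_{i+1},\\
T_iT_j&=T_jT_i\qquad (|i-j|\geq 2).
\end{align*}
It has one irreducible character $\chi^\la$ for each partition $\la$ of $n$. For $\mu\vdash n$, let $\chi^\la_\mu(q)$ be the value of $\chi^\la$ on the product $T_1\cdots T_{n-1}$ with the factors $T_{\mu_1},T_{\mu_1+\mu_2},\ldots$ left out. Ram \cite{Ram} showed that these values determine $\chi^\la$, identified them with the Schur coefficients of products of one-row Hall-Littlewood functions, and deduced a Murnaghan-Nakayama rule. Other proofs of that rule appear in \cite{RR, Kon}; for character polynomials and generating functions see \cite{GG, JL2}.

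Jing and Liu \cite{JL} studied $\chi^\la_\mu(q)$ by vertex operators. Their main theorem \cite[Theorem 2.4]{JL} is a pair of iterative formulas, one removing a part of $\mu$ and the other a part of $\la$. It leads to two general formulas \cite[Theorems 2.13 and 2.14]{JL}, which express $\chi^\la_\mu(q)$ through the characters of $\mathfrak S_{n-\la_1}$ and of $H_{n-\la_1}(q)$. They compute two operator products, extract commutation relations between the components, and apply these inductively. The passage to characters then relies on the vertex operator realization of Schur functions \cite{Jing}. The closest later work is that of Jing, Liu and Wu \cite{JLW}. They prove the second iterative formula by commuting a vertex operator through $l(\mu)$ generating series, and they determine the coefficients in the second general formula by a Newton type recursion and an induction over brick tabloids.

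The purpose of this note is to prove these theorems in full without commuting any operators. The one-row Hall-Littlewood function is $q_k=\sum_{|\tau|=k}(1-t)^{l(\tau)}x^\tau$, and the sums over $\tau$ in both iterative formulas come directly from this sum of monomials. The first formula says that multiplying by $x^\tau$ shifts exponents by $\tau$. The second sorts the monomials of $q_\mu$ by the exponent of $x_1$. The only preparation is one lemma, an application of Taylor's formula, which also supplies the realization of Schur functions. Apart from textbook facts on symmetric functions we quote only Ram's character formula, which is the starting point of \cite{JL, JLW} as well and is not needed for the iterative formulas.

The tools are classical. Computing a character as a coefficient goes back to Frobenius \cite{Fr}. Reading a differential operator as the addition of a variable is standard in the theory of $\la$-rings and Bernstein operators, cf. \cite{Las} and \cite[I.5, Examples 3 and 29]{Mac}, and the same fact underlies the commutation relations in \cite{JL, JLW}. Our contribution is the shorter derivation obtained by applying it to the polynomials themselves.

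The note is arranged as follows. Section 2 proves the main theorem (Theorem \ref{t:main}) and the two general formulas (Theorem \ref{t:gen}). The other two sections are applications. Section 3 treats hooks and two-row partitions. Section 4 derives the determinant type Murnaghan-Nakayama rule without straightening Schur functions, and evaluates the determinant by subtracting adjacent rows.

\section{Coefficient extraction and character values $\chi^\la_\mu(q)$}

A \emph{composition} $\tau$ is a finite sequence of nonnegative integers, considered up to trailing zeros. Its sum is $|\tau|$, and $l(\tau)$ counts its nonzero entries. We write $\tau\subset\mu$ if $\tau_j\leq\mu_j$ for all $j$, and $\tau\cup\rho$ for the partition formed by the nonzero entries of $\tau$ and $\rho$. For a partition $\la$ put $\la^{[1]}=(\la_2,\la_3,\ldots)$. The coefficient of $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ in $g$ is denoted by $[x^\alpha]g$.

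Throughout, $t=q^{-1}$. Let $\Lambda$ be the ring of symmetric functions in $x_1,x_2,\ldots$ over $\mathbb Q(t)$, with the notation of \cite[Chapter I]{Mac}. The Schur functions are orthonormal for the inner product $\langle p_\nu,p_\rho\rangle=\delta_{\nu\rho}z_\rho$, and $\langle p_\rho,s_\la\rangle=\chi^\la_\rho(1)$ is the character value of the symmetric group. Put $\Delta_N=\prod_{1\leq i<j\leq N}(1-x_j/x_i)$. The definition of $s_\nu$ as a quotient of alternants reads
\begin{equation}\label{e:alt}
\Delta_N\, s_\nu(x_1,\ldots,x_N)=
\begin{cases}
\det\big(x_i^{\nu_j-j+i}\big)_{1\leq i,j\leq N}&\text{if $l(\nu)\leq N$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Define $q_d$ and $E_d=(-1)^de_d$, both zero for $d<0$, by
\begin{align}
\label{e:Q}
Q(w)=\sum_{d}q_dw^d&=\exp\Big(\sum_{r\geq1}\frac{1-t^r}{r}p_rw^r\Big)=\prod_i\frac{1-tx_iw}{1-x_iw},\\
\label{e:E}
\sum_{d}E_dw^d&=\exp\Big(-\sum_{r\geq1}\frac{1}{r}p_rw^r\Big)=\prod_i(1-x_iw),
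\end{align}
and let $q_\mu=q_{\mu_1}q_{\mu_2}\cdots$. Since $\frac{1-tu}{1-u}=1+(1-t)(u+u^2+\cdots)$, we have
\begin{equation}\label{e:mono}
q_d=\sum_{|\tau|=d}(1-t)^{l(\tau)}x^\tau.
\end{equation}

The link with $H_n(q)$ is Ram's formula. For $n=0$ we read both sides as $1$.

\begin{prop}\cite{Ram} For $\la,\mu\vdash n$,
\begin{equation}\label{e:Ram}
\chi^\la_\mu(q)=\frac{q^n}{(q-1)^{l(\mu)}}\langle q_\mu,s_\la\rangle.
\end{equation}
\end{prop}

The main theorem is stated in terms of the Bernstein operators $S_k$. A star denotes the adjoint, so that $p_r^*=r\,\partial/\partial p_r$. The operators and their adjoints are given by
\begin{align}
\notag
\sum_{k\in\mathbb Z}S_kz^k&=\exp\Big(\sum_{r\geq1}\frac{p_r}{r}z^r\Big)\exp\Big(-\sum_{r\geq1}z^{-r}\frac{\partial}{\partial p_r}\Big),\\
\label{e:S*}
\sum_{k\in\mathbb Z}S^*_kz^k&=\exp\Big(-\sum_{r\geq1}\frac{p_r}{r}z^{-r}\Big)\exp\Big(\sum_{r\geq1}z^{r}\frac{\partial}{\partial p_r}\Big).
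\end{align}
In particular $S^*_{-d}.1=E_d$. For $\alpha\in\mathbb Z^N$ write $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_N}$.

\begin{lem}\label{l:coef}
For $f\in\Lambda$, $k\in\mathbb Z$ and $\alpha\in\mathbb Z^N$,
\begin{align}
\label{e:one}
(S_k^*f)(x_2,x_3,\ldots)&=[x_1^k]\,f(x_1,x_2,\ldots)\prod_{j\geq2}(1-x_j/x_1),\\
\label{e:all}
\langle f,S_\alpha.1\rangle&=[x^\alpha]\,f(x_1,\ldots,x_N)\,\Delta_N.
\end{align}
In particular, $S_\la.1=s_\la$ for every partition $\la$.
\end{lem}

\begin{proof}
By Taylor's formula, the right factor in \eqref{e:S*} replaces each $p_r$ by $p_r+z^r$; that is, it adjoins $z$ to the variables. The left factor multiplies by $\prod_j(1-x_j/z)$. Naming the variables $x_2,x_3,\ldots$ and taking $z=x_1$ gives \eqref{e:one}.

Now set $x_j=0$ for $j>N$ and use \eqref{e:one} to remove $x_1,\ldots,x_N$ in turn. The right side of \eqref{e:all} becomes the constant term of $S^*_{\alpha_N}\cdots S^*_{\alpha_1}f$, which is $\langle f,S_\alpha.1\rangle$.

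Finally, let $N=l(\la)$. The sequences $\la_i-i$ and $\nu_j-j$ are strictly decreasing, so only the diagonal term in \eqref{e:alt} can equal $x^\la$. Hence $\langle s_\nu,S_\la.1\rangle=\delta_{\la\nu}$ for all partitions $\nu$.
\end{proof}

We now prove the main theorem, allowing $\la$ and $\mu$ to be more general than partitions.

\begin{thm}\cite[Theorem 2.4]{JL}\label{t:main}
Let $k\in\mathbb Z$, let $\la\in\mathbb Z^N$, and let $\mu$ be a composition. Then
\begin{align}
\label{e:qS}
q_k^*S_\la.1&=\sum_{\tau\in\mathbb Z_{\geq0}^N,\ |\tau|=k}(1-t)^{l(\tau)}S_{\la-\tau}.1,\\
\label{e:Sq}
S_k^*q_\mu&=\sum_{\tau\subset\mu,\ |\tau|\geq k}(1-t)^{l(\tau)}q_{\mu-\tau}\,S^*_{k-|\tau|}.1.
\end{align}
\end{thm}

\begin{proof}
By \eqref{e:all}, the inner product of \eqref{e:qS} with an arbitrary $f\in\Lambda$ is the identity
\[
[x^\la]\,q_kf\Delta_N=\sum_{|\tau|=k}(1-t)^{l(\tau)}[x^{\la-\tau}]\,f\Delta_N
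\]
in $N$ variables, and this holds by \eqref{e:mono}.

Next, sort the monomials \eqref{e:mono} of each factor $q_{\mu_j}$ by the exponent $\tau_j$ of $x_1$:
\begin{equation}\label{e:sort}
q_\mu(x_1,x_2,\ldots)=\sum_{\tau\subset\mu}(1-t)^{l(\tau)}x_1^{|\tau|}\,q_{\mu-\tau}(x_2,x_3,\ldots).
\end{equation}
Substituting this in \eqref{e:one} gives \eqref{e:Sq}, because the coefficient of $x_1^{k-|\tau|}$ in $\prod_{j\geq2}(1-x_j/x_1)$ is $E_{|\tau|-k}=S^*_{k-|\tau|}.1$, which is zero for $|\tau|<k$.
\end{proof}

Let $\la,\mu\vdash n\geq1$. Since $\langle q_\mu,s_\la\rangle=\langle S^*_{\la_1}q_\mu,s_{\la^{[1]}}\rangle$ by Lemma \ref{l:coef}, formulas \eqref{e:Ram} and \eqref{e:Sq} give
\begin{equation}\label{e:row}
\chi^\la_\mu(q)=\frac{q^n}{(q-1)^{l(\mu)}}\sum_{\tau\subset\mu,\ |\tau|\geq\la_1}(1-t)^{l(\tau)}\big\langle q_{\mu-\tau}E_{|\tau|-\la_1},\,s_{\la^{[1]}}\big\rangle.
\end{equation}

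The two general formulas are \eqref{e:row} written in two bases. For the first, put $z_\nu(q)=z_\nu/\prod_{j\leq l(\nu)}(1-q^{\nu_j})$. We write $\underline\nu\vdash\mu-\tau$ for a tuple of partitions $\nu^{(j)}\vdash\mu_j-\tau_j$, and use the same symbol $\underline\nu$ for their union. For the second, the $q_\rho$ indexed by partitions form a basis of $\Lambda$, being the images of the $h_\rho$ under the automorphism $p_r\mapsto(1-t^r)p_r$. Define $C_\rho$ by
\begin{equation}\label{e:C}
E_d=\sum_{\rho\vdash d}C_\rho\,q_\rho.
\end{equation}
This is the coefficient $C_{d,\rho}(q^{-1})$ of \cite{JL}.

\begin{thm}\cite[Theorems 2.13 and 2.14]{JL}\label{t:gen}
For $\la,\mu\vdash n\geq 1$,
\begin{align}
\label{e:gen1}
\chi^\la_\mu(q)&=\sum_{\tau,\rho}\frac{q^{|\tau|}(1-q^{-1})^{l(\tau)}}{(q-1)^{l(\mu)}}
\sum_{\underline\nu\vdash\mu-\tau}\frac{(-1)^{l(\underline\nu)+l(\rho)}}{z_{\underline\nu}(q)\,z_\rho}\,
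\chi^{\la^{[1]}}_{\underline\nu\cup\rho}(1),\\
\label{e:gen2}
\chi^\la_\mu(q)&=\sum_{\tau,\rho}\frac{q^{\la_1}(1-q^{-1})^{l(\tau)}}{(q-1)^{l(\mu)}}\,
(q-1)^{l(\mu-\tau)+l(\rho)}\,C_\rho\,\chi^{\la^{[1]}}_{(\mu-\tau)\cup\rho}(q).
\end{align}
Here $\tau\subset\mu$ with $|\tau|\geq\la_1$, $\rho\vdash|\tau|-\la_1$, and $z_{\underline\nu}(q)$ stands for the product $\prod_jz_{\nu^{(j)}}(q)$.
\end{thm}

\begin{proof}
Expanding the exponentials in \eqref{e:Q} and \eqref{e:E} gives
\begin{equation}\label{e:power}
q_d=q^{-d}\sum_{\nu\vdash d}\frac{(-1)^{l(\nu)}}{z_\nu(q)}p_\nu,
\qquad
E_d=\sum_{\rho\vdash d}\frac{(-1)^{l(\rho)}}{z_\rho}p_\rho.
\end{equation}
Inserting these in \eqref{e:row} yields \eqref{e:gen1}. Inserting \eqref{e:C} instead, and applying \eqref{e:Ram} in degree $n-\la_1$, yields \eqref{e:gen2}.
\end{proof}

\begin{rem}
The coefficients $C_\rho$ can be found without a recursion. Multiplying out a telescoping product, as in \cite[III (4.2)]{Mac}, we get
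\[
\sum_\rho m_\rho(q,q^2,\ldots,q^J)\,q_\rho w^{|\rho|}=\prod_{j=1}^JQ(q^jw)=\prod_i\frac{1-x_iw}{1-q^Jx_iw},
\]
where $m_\rho$ is the monomial symmetric function. In each degree in $w$, let $J\to\infty$ in the $q$-adic topology. Comparison with \eqref{e:E} shows that $C_\rho=m_\rho(q,q^2,q^3,\ldots)$. This evaluates the sum over brick tabloids in \cite[Corollary 3.2]{JLW}, where the normalization differs by the sign $(-1)^{|\rho|}$.
\end{rem}

\begin{exmp}
Let $\la=(3,2,1)$, $\mu=(4,2)$ and $u=1-t$, so that $q_1=ue_1$. By \eqref{e:Sq},
\[
S_3^*q_\mu=(u+u^2)q_2(q_1-e_1)+u^2(q_3-q_1^2e_1+2q_1e_2-e_3).
\]
Since $\langle f,s_{(2,1)}\rangle=[x_1^2x_2]f-[x_1^3]f$, we find
\[
\langle q_\mu,s_\la\rangle=(u+u^2)(u-1)u^2+u^2(u^2-u-2u^2+2u)=-tu^4.
\]
Thus $\chi^\la_\mu(q)=-q(q-1)^2$, in agreement with \cite{JLW}.
\end{exmp}

\section{The hook and two-row formulas}

Fix $\mu\vdash n$ and let $l=l(\mu)$. Following \cite{JL}, put
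\begin{align*}
a_i&=(1-q)^{-l}\sum_{\tau\subset\mu,\ |\tau|=i}(1-q)^{l(\mu-\tau)}(1-t)^{l(\tau)},\\
b_i&=(1-t)^{-l}\sum_{\tau\subset\mu,\ |\tau|=i}(1-t)^{l(\mu-\tau)+l(\tau)}.
\end{align*}
Summing over each $\tau_j$ separately, and using $(1-t)/(1-q)=-t$, we obtain
\begin{align*}
\sum_ia_iv^i&=\prod_{j=1}^l\big(1+(1-t)(v+\cdots+v^{\mu_j-1})-tv^{\mu_j}\big),\\
\sum_ib_iv^i&=\prod_{j=1}^l\big(1+(1-t)(v+\cdots+v^{\mu_j-1})+v^{\mu_j}\big).
\end{align*}

\begin{thm}\cite[Theorems 2.9 and 2.11]{JL}
For $\mu\vdash n$,
\begin{align}
\label{e:hook}
\chi^{(k,1^{n-k})}_\mu(q)&=(-1)^{n-k+l}\sum_{i=k}^na_iq^i&&(1\leq k\leq n),\\
\label{e:two}
\chi^{(k,n-k)}_\mu(q)&=q^{n-l}(b_k-b_{k+1})&&(n/2\leq k\leq n).
\end{align}
The sum of the values \eqref{e:two} is $q^{n-l}b_{\lfloor n/2\rfloor}$.
\end{thm}

\begin{proof}
Let $\varepsilon:\Lambda\to\mathbb Q(t)$ be the algebra homomorphism with $\varepsilon(p_r)=-1$ for all $r$. By \eqref{e:power}, $\langle f,s_{(1^d)}\rangle=(-1)^d\varepsilon(f)$ for $f$ homogeneous of degree $d$. The map $\varepsilon$ sends \eqref{e:Q} to $(1-w)/(1-tw)$ and \eqref{e:E} to $1/(1-w)$. So $\varepsilon(q_d)=q^{-d}(1-q)$ and $\varepsilon(E_d)=1$ for $d\geq1$. For $\la=(k,1^{n-k})$ the inner product in \eqref{e:row} is therefore $(-1)^{n-k}q^{|\tau|-n}(1-q)^{l(\mu-\tau)}$, which proves \eqref{e:hook}.

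In two variables, \eqref{e:sort} reads $q_\mu(x_1,x_2)=(1-t)^l\sum_ib_ix_1^ix_2^{n-i}$. Multiply by $\Delta_2=1-x_2/x_1$ and use \eqref{e:all} and \eqref{e:Ram} to get \eqref{e:two}. The sum over $k$ telescopes, and $b_i=b_{n-i}$ because $q_\mu$ is symmetric.
\end{proof}

\section{Determinants and the Murnaghan-Nakayama rule}

Let $c_d$ be $0$, $1$ or $1-t$ according as $d<0$, $d=0$ or $d>0$. For partitions $\la,\nu$ with $l(\nu)\leq N=l(\la)$, put
\[
D(\la,\nu)=\det\big(c_{d_{ij}}\big)_{1\leq i,j\leq N},\qquad d_{ij}=\la_i-i-\nu_j+j.
\]
In the notation of \cite{JL} this is $(1-t)^N\det M(\la/\nu;t)$. The integers $d_{ij}$ strictly increase with $j$ and strictly decrease with $i$.

\begin{thm}\cite[Theorem 4.1]{JL}\label{t:det}
For a partition $\la$ and $k\geq1$,
\[
q_k^*s_\la=\sum_{\nu}D(\la,\nu)\,s_\nu,
\]
where $\nu$ ranges over the partitions contained in $\la$ with $|\nu|=|\la|-k$.
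\end{thm}

\begin{proof}
Let $|\nu|=|\la|-k$. By \eqref{e:all}, the coefficient of $s_\nu$ on the left is $[x^\la]\,q_ks_\nu\Delta_N$, which is zero if $l(\nu)>N$. Otherwise, homogeneity and \eqref{e:mono} allow us to replace $q_k$ by $\prod_{i=1}^N\sum_dc_dx_i^d$. Absorb the $i$th factor into row $i$ of \eqref{e:alt}. That row involves only $x_i$, so the coefficient can be taken row by row, and it equals $D(\la,\nu)$. If $\nu_r>\la_r$ for some $r$, the first $r$ columns vanish outside the first $r-1$ rows, and $D(\la,\nu)=0$.
\end{proof}

The determinant is a specialized skew Jacobi-Trudi determinant, and its value is known, cf. \cite{RR}. We compute it directly. A \emph{broken border strip} is a skew diagram with no $2\times2$ block. For an edge-connected component $\xi$ of it, let $\mathrm{row}(\xi)$ and $\mathrm{col}(\xi)$ be the numbers of rows and columns that $\xi$ meets. Then $|\xi|=\mathrm{row}(\xi)+\mathrm{col}(\xi)-1$.

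\begin{lem}\label{l:det}
Let $\nu\subset\la$. If $\la/\nu$ is a broken border strip, then
\[
D(\la,\nu)=\prod_\xi(1-t)(-t)^{\mathrm{row}(\xi)-1},
\]
the product being over its components. Otherwise $D(\la,\nu)=0$.
\end{lem}

\begin{proof}
Suppose that $N=1$, or that the first two rows of $\la/\nu$ share no column. Then $d_{i1}<0$ for $i\geq2$, so the first column of the matrix is $(c_{\la_1-\nu_1},0,\ldots,0)^T$.

Otherwise these rows share $\la_2-\nu_1=d_{21}+1\geq1$ columns. Every entry in the first two rows of the matrix, except possibly $c_{d_{21}}$, then equals $1-t$. Subtracting the second row from the first leaves $(1-t-c_{d_{21}},0,\ldots,0)$.

In both cases $D(\la,\nu)=\kappa\,D(\la^{[1]},\nu^{[1]})$, where $\kappa$ is determined by the first row of $\la/\nu$:
\[
\kappa=\begin{cases}
1&\text{if it is empty},\\
1-t&\text{if it is nonempty and shares no column with the next row},\\
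-t&\text{if it shares exactly one column with the next row},\\
0&\text{if it shares two or more columns with the next row}.
\end{cases}
\]
So $D(\la,\nu)$ is the product of these factors over all rows. A zero factor occurs exactly when there is a $2\times2$ block. If there is none, the lowest row of each component contributes $1-t$ and each of its other rows contributes $-t$.
\end{proof}

\begin{cor}[Murnaghan-Nakayama rule \cite{Ram}]
For a partition $\nu$ and $k\geq1$,
\[
\frac{q^k}{q-1}\,q_ks_\nu=\sum_\la\Big((q-1)^{m-1}\prod_{j=1}^m(-1)^{\mathrm{row}(\xi_j)-1}q^{\mathrm{col}(\xi_j)-1}\Big)s_\la,
\]
where $\la/\nu$ ranges over the broken border strips of size $k$, and $\xi_1,\ldots,\xi_m$ are the components of $\la/\nu$.
\end{cor}

\begin{proof}
The coefficient $\langle q_ks_\nu,s_\la\rangle=\langle s_\nu,q_k^*s_\la\rangle$ is given by Theorem \ref{t:det} and Lemma \ref{l:det}. Distribute $q^k$ over the components and use
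\[
q^{|\xi|}(1-t)(-t)^{\mathrm{row}(\xi)-1}=(q-1)(-1)^{\mathrm{row}(\xi)-1}q^{\mathrm{col}(\xi)-1}.\qedhere
\]
\end{proof}

\end{document}
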